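\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\titleformat{\section}[hang]{\scshape\large\filcenter}{\S\thesection}{4pt}{}

\DeclareMathOperator{\codim}{codim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}

\title{\scshape A short proof that dense transverse sets\\ contain bilinear varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of a product $G \times H$ of finite vector spaces over $\F_p$ is \emph{transverse} when each of its rows and columns is a subspace. Mili\'cevi\'c showed that a transverse set of density $\delta$ contains the zero set of $O(\log_p \delta^{-1})$ bilinear forms on $U \times V$, for some subspaces $U$ and $V$ of codimensions $O(\log_p^3 \delta^{-1})$ and $O(\log_p^2 \delta^{-1})$. We give a short, self-contained proof that uses one averaging argument and elementary linear algebra, with no regularity lemma and no approximate homomorphisms. It also lowers the first codimension to $O(\log_p^2 \delta^{-1})$, and shows that the set coincides with the zero set on $U \times V$.
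\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime and $G$ and $H$ are finite-dimensional vector spaces over $\F_p$. Bogolyubov's argument~\cite{Bog} shows that when $A \subseteq G$ is dense, $2A - 2A$ contains a subspace of bounded codimension. In the two-variable analogue, the role of subspaces is played by \emph{bilinear varieties}. These are the sets
\[\{(x,y) \in U \times V \colon \beta(x,y) = 0\},\]
where $U \leq G$, $V \leq H$ and $\beta \colon G \times H \to \F_p^r$ is bilinear. The \emph{codimension} of such a variety is $\codim_G U + \codim_H V + r$. The following result is due independently to Bienvenu and L\^e and to Gowers and Mili\'cevi\'c.

\begin{theorem}[Bilinear Bogolyubov theorem~\cite{BL,GM}]\label{bilbog}
There is a fixed finite sequence of operations, each replacing every row or every column by its difference set, that turns any subset of $G \times H$ of density $\delta > 0$ into a set containing a bilinear variety of codimension $O_{p,\delta}(1)$.
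\end{theorem}

Hosseini and Lovett~\cite{HL} made the codimension polylogarithmic in $\delta^{-1}$, and for $p = 2$ Polcyn, Reiher and Schoen~\cite{PRS} have recently reduced it to $O(\log^8 \delta^{-1})$. Our subject is the following class of sets left unchanged by these operations, which was named by Bienvenu, Gonz\'alez-S\'anchez and Mart\'inez~\cite{BGM}.

\begin{defin}
A set $A \subseteq G \times H$ is \emph{transverse} if every \emph{column} $C_x = \{y \in H \colon (x,y) \in A\}$ is a subspace of $H$ and every \emph{row} $R_y = \{x \in G \colon (x,y) \in A\}$ is a subspace of $G$. In particular, all rows and columns contain $0$.
\end{defin}

A transverse set need not be a bilinear variety~\cite{BGM}, but by Theorem~\ref{bilbog} a dense one contains a variety of bounded codimension. Mili\'cevi\'c found a direct proof of this, with better bounds.

\begin{theorem}[Mili\'cevi\'c~{\cite[Theorem 5]{Mil}}]\label{milicevic}
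Every transverse set $A \subseteq G \times H$ with $|A| \geq \delta|G||H|$ contains a bilinear variety for which $\codim_G U = O(\log_p^3 \delta^{-1})$, $\codim_H V = O(\log_p^2 \delta^{-1})$ and $r = O(\log_p \delta^{-1})$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{milicevic}. It yields the following stronger statement.

\begin{theorem}\label{main}
Let $A \subseteq G \times H$ be transverse with $|A| \geq \delta |G||H|$, where $\delta > 0$, and put $m = \lfloor 3\log_p \delta^{-1} \rfloor$. Then there are subspaces $U \leq G$ and $V \leq H$ and a bilinear map $\beta \colon G \times H \to \F_p^r$ such that
\[A \cap (U \times V) = \{(x,y) \in U \times V \colon \beta(x,y) = 0\},\]
with $\codim_G U \leq 2m^2 + m$, $\codim_H V \leq m^2 + 3m$ and $r \leq m$.
\end{theorem}

Since $m$ is a non-negative integer, both codimensions are at most $4m^2 \leq 4m^3$. Theorem~\ref{milicevic} therefore follows for all $\delta \in (0,1]$, with absolute implied constants. We do not know whether the quadratic bounds can be made linear. When $A$ is already a bilinear variety, a subvariety of codimension $O(1 + \log_p \delta^{-1})$ is provided by~\cite{Mil2}.

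The only earlier direct proof we know of is that of~\cite{Mil}. It uses a regularity lemma to arrange that almost all columns have the same codimension and almost all pairs of columns are in general position. It then constructs a map respecting almost all additive quadruples, corrects it to an affine map by a stability theorem, and finally deals with the exceptional columns. Our observation is that \emph{one} pair of columns in general position is enough, provided that no other column has larger codimension. Maximality makes every identity hold exactly, so there are no errors to track or correct, and a suitable pair can be found greedily.

Several ideas come from earlier work. The construction in Proposition~\ref{twocolumns} adapts the classical proof of the fundamental theorem of projective geometry (see~\cite{Artin,Faure}), with subspaces of codimension $d$ in place of hyperplanes. That theorem was applied in~\cite{BGM} to transverse sets whose columns have codimension at most one, and the proof of~\cite[Proposition 12]{Mil} also defines its maps relative to a fixed column. Lemma~\ref{trim} is the opening step in the proof of~\cite[Lemma 15]{Mil}, reproved here using Jensen's inequality. Restricting to one column in order to lower the codimensions of others is also a step in that proof. No result from these sources is assumed below.

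\section{Proof of Theorem~\ref{main}}

\noindent\textbf{Notation.} We write $C_x$ and $R_y$ for the columns and rows of a transverse set $A \subseteq G \times H$. Their codimensions are taken in $H$ and $G$, respectively. The fact that $R_y$ is a subspace says that, for all $u, x \in G$,
\begin{equation}\label{rule}
\text{if $y$ lies in two of the columns $C_u$, $C_x$, $C_{u+x}$, then it lies in the third.}
\end{equation}

We first show how to obtain the bilinear map from two columns.

\begin{proposition}\label{twocolumns}
Let $A \subseteq G \times H$ be a transverse set whose rows have codimension at most $m$ and whose columns have codimension at most $d$. Suppose that $V = C_a \cap C_b$ has codimension $2d$ for some $a, b \in G$. Then there is a subspace $U \leq G$ of codimension at most $2dm$ such that $A \cap (U \times V)$ is the zero set of a bilinear map $U \times V \to \F_p^d$.
\end{proposition}

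\begin{proof}
Both $C_a$ and $C_b$ must have codimension exactly $d$. Write $C_b = V \oplus P$ and $C_a = V \oplus Q$. Then $\dim P = \dim Q = d$ and $P \cap C_a = Q \cap C_b = \{0\}$. Let
\[U = \{x \in G \colon P + Q \subseteq C_x\}.\]
This is the intersection of the $2d$ rows indexed by a basis of $P$ and a basis of $Q$, so it is a subspace of codimension at most $2dm$.

Let $x \in U$. By~\eqref{rule}, $P \cap C_{a+x} = P \cap C_a = \{0\}$. Since $C_{a+x}$ has codimension at most $d = \dim P$, it is a complement of $P$. The same holds for $C_{b+x}$ and $Q$, so
\[H = P \oplus C_{a+x} = Q \oplus C_{b+x}.\]
For $y \in V$, let $\beta(x,y) \in P$ and $\gamma(x,y) \in Q$ be the first components of $y$ in these two decompositions. Then $\beta$ is linear in $y$. As $y \in C_a$, another use of~\eqref{rule} gives
\[\beta(x,y) = 0 \iff y \in C_{a+x} \iff y \in C_x.\]
Thus $A \cap (U \times V)$ is the zero set of $\beta \colon U \times V \to P \cong \F_p^d$. Since the field is prime, it only remains to show that $\beta$ is additive in $x$.

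Fix $y \in V$ and drop it from the notation. Note that $\beta(0) = \gamma(0) = 0$, because $y \in C_a \cap C_b$. Let $x, x' \in U$. We have $y - \beta(x) \in C_{a+x}$ and $\gamma(x') \in Q \subseteq C_a \cap C_x \subseteq C_{a+x}$. Hence $y - \beta(x) - \gamma(x')$ lies in $C_{a+x}$. By symmetry it also lies in $C_{b+x'}$, so
\begin{equation}\label{diagonal}
y - \beta(x) - \gamma(x') \in C_{a+b+x+x'}.
\end{equation}
Subtracting the instance of~\eqref{diagonal} for the pair $(x+x', 0)$, we find that $\beta(x+x') - \beta(x) - \gamma(x')$ lies in $C_{a+b+x+x'}$. This vector also lies in $P + Q \subseteq C_{x+x'}$, so by~\eqref{rule}
\begin{equation}\label{pexider}
\beta(x+x') \equiv \beta(x) + \gamma(x') \pmod{C_{a+b}}.
\end{equation}
The case $x = 0$ of~\eqref{pexider} reads $\beta(x') \equiv \gamma(x')$. Therefore $w = \beta(x+x') - \beta(x) - \beta(x')$ belongs to $C_{a+b}$. But $w \in P \subseteq C_b$, so~\eqref{rule} gives $w \in P \cap C_a = \{0\}$.
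\end{proof}

To apply the proposition, we need to turn density into a bound on the codimension of every row and column.

\begin{lemma}\label{trim}
Let $A$ and $m$ be as in Theorem~\ref{main}. There is a subspace $G' \leq G$ of codimension at most $m$ such that $\codim C_x \leq m$ for all $x \in G'$.
\end{lemma}

\begin{proof}
Write $c(x) = \codim C_x$ and $L = \log_p \delta^{-1}$, and choose $(x,y) \in A$ uniformly at random. Then
\[\E p^{c(x)} = \frac{1}{|A|} \sum_{u \in G} |C_u| \cdot \frac{|H|}{|C_u|} = \frac{|G||H|}{|A|} \leq p^L,\]
so $\E c(x) \leq L$ by Jensen's inequality. In the same way, $\E \codim R_y \leq L$. Conditionally on $y$, the point $x$ is uniform in $R_y$. Hence some row $G'$ satisfies
\[\codim G' + 2 \E_{u \in G'} c(u) \leq 3L.\]
For any $x \in G'$, \eqref{rule} implies that $c(x) \leq c(u) + c(x-u)$. Averaging over $u \in G'$ gives $c(x) \leq 2\E_{u \in G'} c(u)$. Thus the integers $\codim G'$ and $c(x)$ are both at most $\lfloor 3L \rfloor = m$.
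\end{proof}

All that is left is to find the two columns.

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{trim} to $A$ and to its transpose. We get subspaces $G' \leq G$ and $H' \leq H$ of codimension at most $m$ such that $\codim C_x \leq m$ for $x \in G'$ and $\codim R_y \leq m$ for $y \in H'$. For a subspace $W \leq H'$, put
\[d(W) = \max_{x \in G'} \codim_W (W \cap C_x) \in \{0, 1, \dots, m\}.\]

Start with $W = H'$ and pick $a \in G'$ attaining this maximum. If $d(W \cap C_a) < d(W)$, replace $W$ by $W \cap C_a$ and repeat. There are at most $m$ replacements, each removing at most $m$ dimensions, so we stop with $\codim_H W \leq m + m^2$.

Write $d = d(W)$ for the final value. Because we have stopped, there is $b \in G'$ for which $W \cap C_a \cap C_b$ has codimension at least $d$ in $W \cap C_a$, and hence at least $2d$ in $W$. Being an intersection of two subspaces of codimension at most $d$ in $W$, it has codimension exactly $2d$.

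Now $A \cap (G' \times W)$ is a transverse subset of $G' \times W$ whose rows have codimension at most $m$ in $G'$ and whose columns have codimension at most $d$ in $W$. By Proposition~\ref{twocolumns}, $A \cap (U \times V)$ is the zero set of a bilinear map $\beta \colon U \times V \to \F_p^d$, for some subspaces $U \leq G'$ and $V \leq W$ with
\[\codim_G U \leq m + 2dm \leq 2m^2 + m, \qquad \codim_H V \leq m + m^2 + 2d \leq m^2 + 3m.\]
Finally, set $r = d \leq m$ and extend $\beta$ to $G \times H$ by composing it with linear projections onto $U$ and $V$.
\end{proof}

\end{document}
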